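\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mme}{\mu_{\max}}
\newcommand{\eps}{\epsilon}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}

\title[Classification of stabilizers]{Rigidity of measures on the torus: classification of smooth and H\"older stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

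\begin{document}

\begin{abstract}
Let $\mu$ be a fully supported, non-atomic, singular measure invariant under a $C^{1+\alpha}$ Anosov diffeomorphism of the 2-torus. We determine the group of $\mu$-preserving $C^1$ diffeomorphisms up to finite index, with no assumption on ergodicity, entropy or Lyapunov exponents. It is $\Z$, except for the measure of maximal entropy, where it is $\Z^2\rtimes\Z$ or $\R\rtimes\Z$. The exceptions disappear in class $C^2$. For the other equilibrium states whose exponents do not sum to zero, we show that every $\mu$-preserving homeomorphism with H\"older exponent close to $1$ is a diffeomorphism.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

A hyperbolic diffeomorphism has many invariant measures, but one expects a singular invariant measure to have few symmetries other than the dynamics itself. This leads to the following problem.
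\begin{quote}\it
Given a measure invariant under an Anosov diffeomorphism, determine all the maps of a prescribed regularity that preserve it.
\end{quote}
Brown \cite{Bro} studied this on the 2-torus, for fully supported ergodic measures of positive entropy whose Lyapunov exponents do not sum to zero. He proved that the $C^r$ stabilizer, $r>1$, is cyclic modulo its elements of zero entropy. If the measure is moreover an equilibrium state, other than the SRB measures and the measure of maximal entropy, he proved that the $C^1$ stabilizer is virtually cyclic. Brown and Rodriguez Hertz \cite[Section 5]{BRH} later dispensed with the assumptions on entropy and exponents for ergodic measures and $C^2$ maps, as an application of their classification of stationary measures on surfaces. Their conclusion of virtual cyclicity also excludes the measure of maximal entropy.

Here we solve the problem on the 2-torus, up to finite index, for $C^1$ diffeomorphisms and all fully supported singular non-atomic measures. For equilibrium states we also go below the differentiable category.

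\subsection{Notation and definitions}
Throughout, $a\colon\T^2\to\T^2$ is an Anosov diffeomorphism of class $C^\theta$, $\theta>1$. It may be linear. Its invariant line fields are $E^u,E^s$, its foliations are $\F^u,\F^s$, and their leaves are $W^u(x),W^s(x)$. Measures on $\T^2$ are Borel probabilities unless stated otherwise. We denote by $\Diff^r(\T^2;\mu)$ the group of $C^r$ diffeomorphisms preserving $\mu$.

Let $L_B$ be the automorphism of $\T^2$ given by $B\in\GL(2,\Z)$, and let $T(v)$ be the translation by $v\in\T^2$. Fix a homeomorphism $h$ with $hah^{-1}=L_A$ \cite{Man}, and expanding and contracting eigenvectors $e_u,e_s$ of $A$. Let $N(A)\subset\GL(2,\Z)$ be the stabilizer of the union of the two eigenlines. Put
\[
t_v=h^{-1}T(v)h,\qquad \Aff(a)=\{h^{-1}T(v)L_Bh\mid v\in\T^2,\ B\in N(A)\}.
\]
Let $Z^u,Z^s$ be the images of $\R e_u,\R e_s$ in $\T^2$, and let $\Delta=Z^u\cap Z^s\cong\Z^2$ be the homoclinic group. For a subgroup $Z\subset\T^2$ write $t_Z=\{t_v\mid v\in Z\}$.

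We write $\mme$ for the measure of maximal entropy, so that $h_*\mme$ is Haar measure, and $\mu^+,\mu^-$ for the forwards and backwards SRB measures. Equilibrium states are always those of H\"older potentials. The \emph{singular continuous part} of a measure is what remains after removing its atoms and its absolutely continuous part.

\subsection{Statement of results}

\begin{thm}\label{thm:A}
Let $\mu$ be an $a$-invariant measure whose singular continuous part has full support. Then $\Diff^1(\T^2;\mu)$ is contained in $\Aff(a)$, and it contains the following subgroup with finite index:
\begin{enumerate}
\item $\langle a\rangle\cong\Z$, if $\mu\ne\mme$;
\item $t_\Delta\rtimes\langle a\rangle\cong\Z^2\rtimes_A\Z$, if $\mu=\mme$ and $\mu\notin\{\mu^+,\mu^-\}$;
\item $t_{Z^u}\rtimes\langle a\rangle\cong\R\rtimes\Z$ if $\mu=\mme=\mu^+$, and $t_{Z^s}\rtimes\langle a\rangle$ if $\mu=\mme=\mu^-$.
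\end{enumerate}
For every other non-atomic $a$-invariant measure, $\Diff^1(\T^2;\mu)$ contains a copy of the group of compactly supported, area-preserving $C^\infty$ diffeomorphisms of the open disc.
\end{thm}

In particular, for a fully supported ergodic measure, the $C^1$ stabilizer is virtually cyclic if and only if the measure is singular and is not $\mme$. All three cases occur for $C^\infty$ maps. Case (2) holds for $\mme$ when $a$ preserves area and has a fixed point whose eigenvalues differ in modulus from those of $A$. Case (3) holds for $a(x)=Ax+f(x)e_s$, where $f$ is small, smooth and periodic, $f(0)=0$, and $Df_0(e_s)\neq0$.

The quantization of entropy found in \cite{Bro} extends to all these measures.

\begin{cor}\label{cor:ent}
Let $\mu$ be as in the first part of Theorem \ref{thm:A}, and let $\rho$ denote the spectral radius. If $g\in\Diff^1(\T^2;\mu)$ has linear part $B$, then
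\[h_\mu(g)=\frac{\log\rho(B)}{\log\rho(A)}\,h_\mu(a).\]
These numbers form a discrete set.
\end{cor}

In class $C^2$ the measure of maximal entropy is no longer exceptional.

\begin{thm}\label{thm:B}
Suppose that $a$ is $C^2$. If $\mu$ is $a$-invariant and its singular continuous part has full support, then $\langle a\rangle$ has finite index in $\Diff^2(\T^2;\mu)$.
\end{thm}

The regularity is sharp. In the area-preserving $C^\infty$ examples above, both foliations are $C^r$ for every $r<2$ \cite{HK}, and then so are the elements of $t_\Delta$ (see Section \ref{sec:A}).

Our last theorem assumes no differentiability of the symmetries, and no regularity of their inverses.

\begin{thm}\label{thm:C}
Let $\mu$ be an equilibrium state whose Lyapunov exponents satisfy $\lambda^u_\mu+\lambda^s_\mu\ne0$. There is $\vartheta<1$ such that every $\vartheta$-H\"older homeomorphism preserving $\mu$ belongs to $\Aff(a)$. If $\mu\neq\mme$, then $\vartheta$ may be chosen so that every such homeomorphism is a $C^1$ diffeomorphism. These homeomorphisms then form a group containing $\langle a\rangle$ with finite index.
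\end{thm}

The SRB measures are allowed here. Some regularity is needed, since $\mu$ is homeomorphic to area by \cite{OU}. We do not know whether Theorem \ref{thm:C} holds, even for bi-Lipschitz maps, for all singular equilibrium states or for general fully supported singular ergodic measures.

The proofs have two steps. In Section \ref{sec:fol} we produce one invariant foliation. In Section \ref{sec:aff} we show, for homeomorphisms, that one foliation is enough.

The comparison of dimensions in Section \ref{sec:fol} extends the slow foliation argument of \cite{Bro}. When the two dimensions are equal we use sceneries and local entropies in the manner of \cite{Ho1,HS}, and the mechanism is related to Hochman's inverse theorem \cite{Ho2}. The H\"older argument combines the multifractal formalism \cite{PW} with Pansu's idea of recognizing a foliation by a critical exponent of curves \cite{Pan}. Translation groups normalized by an Anosov map were studied by Hurtado and Xue \cite{HX} and by Dong and Shi \cite{DS}. Our use of SRB measures and of circle diffeomorphisms for $\mme$ is in the spirit of their work.

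\section{Preliminaries}

\subsection{Anosov diffeomorphisms of $\T^2$}
The foliations $\F^u$ and $\F^s$ are $C^1$ \cite{PR,PSW}, and their half-leaves are dense. A \emph{chart} is an open set $V$ with $C^1$ coordinates $(\xi,\eta)$ onto a rectangle, extending to a neighborhood of $\overline V$, in which the unstable plaques are the fibers of $\eta$ and the stable plaques are the fibers of $\xi$. We write $\mu_V$ for the restriction of $\mu$ to $V$, and $W^u_r(x)$ for the ball of radius $r$ in $W^u(x)$. The functions
\[\ell^u=\log\|Da|_{E^u}\|,\qquad \ell^s=-\log\|Da|_{E^s}\|\]
are H\"older, which gives the usual bounded distortion estimates. Since $a$ is transitive, a proper closed invariant set has empty interior. Hence:
\begin{equation}\label{eq:supp}
\text{if a finite sum of invariant measures has full support, so does one of the summands.}
\end{equation}

We use the following classical facts \cite{Sin,Bow,Rue}, whose proofs apply in class $C^{1+\alpha}$. The measure $\mu^+$ is the only invariant measure with $h_\mu(a)=\int\ell^u\,d\mu$, and the only one with absolutely continuous conditionals on unstable plaques. These conditionals have positive continuous densities. If $\nu$ is absolutely continuous, then $a^n_*\nu\to\mu^+$ as $n\to+\infty$. The same statements hold for $\mu^-$ and $a^{-1}$. An absolutely continuous invariant measure exists if and only if $\mu^+=\mu^-$. It is then equal to $\mu^+$ and has a positive H\"older density. Periodic measures are dense among invariant measures.

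\begin{claim}\label{clm:smooth}
Suppose a homeomorphism carries the unstable foliation, the stable foliation and the forwards SRB measure of one Anosov diffeomorphism to those of another. In charts it has the form $(f_1(\xi),f_2(\eta))$, and $f_1$ is a $C^1$ diffeomorphism.
\end{claim}
\begin{proof}
On almost any plaque, $f_1$ carries a measure with positive continuous density to another such measure.
\end{proof}

\subsection{Affine maps}
An integer matrix preserving one eigenline of $A$ preserves the other, by Galois conjugation, and so commutes with $A$. The centralizer of $A$ is $\{\pm M^n\mid n\in\Z\}$ for some $M$ \cite{BR}. Thus $\langle A\rangle$ has finite index in $N(A)$. For an invariant measure $\mu$ put
\[H(\mu)=\{v\in\T^2\mid (t_v)_*\mu=\mu\}.\]
This is a closed $L_A$-invariant subgroup, so it is finite unless $\mu=\mme$, in which case it is $\T^2$.

\begin{claim}\label{clm:asym}
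If all accumulation points of $L_A^nv$ as $n\to+\infty$ lie in $H(\mu)$, then $v\in H(\mu)+Z^s$. The same holds for $n\to-\infty$ with $Z^u$ in place of $Z^s$.
\end{claim}
\begin{proof}
We may assume $H(\mu)$ is finite. Write $L_A^nv=w_n+\eps_n$ with $w_n\in H(\mu)$ and $\eps_n\to0$ in $\R^2$. For large $n$ we have $w_{n+1}=L_Aw_n$ and $\eps_{n+1}=A\eps_n$. Hence $\eps_n\in\R e_s$.
\end{proof}

\begin{claim}\label{clm:conj}
If $g$ is a homeomorphism of $\T^2$ and $gL_Ag^{-1}$ is affine, then $g$ is affine.
\end{claim}
\begin{proof}
After composing $g$ with an affine map, it is homotopic to the identity and commutes with $L_A$. A lift $x\mapsto x+f(x)$ has $f$ bounded and $f(Ax)=Af(x)+k$ for a constant $k$. The bounded function $f_0=f-(I-A)^{-1}k$ satisfies $f_0(A^nx)=A^nf_0(x)$ for all $n\in\Z$, so it vanishes.
\end{proof}

\subsection{Pointwise dimension and sceneries}
Let $\beta$ be a compactly supported probability on $\R$. Its upper and lower pointwise dimensions $\udim(\beta,y)$ and $\ldim(\beta,y)$ are the upper and lower limits of $\log\beta(B(y,r))/\log r$ as $r\to0$. Let $\D_n$ be the partition into dyadic intervals of length $2^{-n}$, and $D_n(y)$ its element containing $y$.

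Almost everywhere, pointwise dimensions can be computed with the intervals $D_n(y)$, and they do not change on passing to a measure $\beta'\ll\beta$. With entropies of partitions taken in base $2$, one has \cite{FLR}
\begin{equation}\label{eq:FLR}
\int\ldim(\beta,y)\,d\beta\le\liminf_n\frac{H(\beta,\D_n)}n\le\limsup_n\frac{H(\beta,\D_n)}n\le\int\udim(\beta,y)\,d\beta .
\end{equation}
For $R\ge1$, a point is within $R2^{-n}$ of at most $4R$ elements of $\D_n$. Therefore
\begin{equation}\label{eq:doub}
\int\frac{\beta(B(y,R2^{-n}))}{\beta(D_n(y))}\,d\beta(y)\le4R .
\end{equation}

Let $\M$ be the space of Radon measures on $\R$ with $0$ in their support, modulo positive scalars. We normalize representatives by $\int\chi\,d\omega=1$, where $\chi(t)=\max(0,1-|t|)$, and give $\M$ a metric $d$ defined by countably many compactly supported test functions. This is a Polish topology. Dilations act continuously on $\M$; we write them $\omega\mapsto c\cdot\omega$.

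The \emph{scenery} $S_n(\beta,y)\in\M$ is the image of $\beta$ under $t\mapsto2^n(t-y)$. Any set of the form
\[\{\omega\mid\omega[-j,j]\le C_j\,\omega[-1/j,1/j]\text{ for all }j\ge2\}\]
is relatively compact in $\M$. So by \eqref{eq:doub} and Markov's inequality,
\begin{equation}\label{eq:tight}
\text{the laws of $S_n(\beta,y)$, with $y$ distributed by $\beta$, are tight, uniformly in $\beta$ and $n$.}
\end{equation}

\subsection{Dimension, entropy, and Lyapunov exponents}
Let $\mu$ be $a$-invariant, with ergodic components $\mu_x$. For $\sigma\in\{u,s\}$ put
\[\delta^\sigma(x)=h_{\mu_x}(a)\Big/\int\ell^\sigma\,d\mu_x\ \in[0,1].\]
Let $\mu^\sigma_x$ be the leafwise measure on $W^\sigma(x)$. It is a Radon measure, defined up to scalars for almost every $x$. It restricts to the conditional measures on plaques, and $a_*\mu^\sigma_x$ is proportional to $\mu^\sigma_{a(x)}$. By the Ledrappier--Young formula \cite{LY,BP}, $\mu^\sigma_x$ has pointwise dimension $\delta^\sigma(x)$ at $x$, almost everywhere.

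\begin{lem}\label{lem:proj}
Let $V$ be a chart. The following hold for $\mu$-almost every $x\in V$.
\begin{enumerate}
\item $\udim(\xi_*\mu_V,\xi(x))\le\delta^u(x)$ and $\udim(\eta_*\mu_V,\eta(x))\le\delta^s(x)$.
\item If $\zeta$ is a $C^1$ function on $\overline V$ with $\partial_\eta\zeta$ nowhere zero, then $\ldim(\zeta_*\mu_V,\zeta(x))\ge\delta^s(x)$. If $\partial_\xi\zeta$ is nowhere zero, the same holds with $\delta^u$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\mathcal P$ be a finite partition whose diameter is small compared with the distance from $x$ to $\partial V$. By bounded distortion, the atom of $\bigvee_{i=0}^na^{-i}\mathcal P$ containing $x$ lies in
\[\{y\in V\mid|\xi(y)-\xi(x)|\le C\|Da^n|_{E^u(x)}\|^{-1}\}.\]
By the Shannon--McMillan--Breiman theorem, its measure is at least $\exp(-nh_{\mu_x}(a)-o(n))$. The ergodic theorem for $\ell^u$ gives the first inequality. The second is symmetric.

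(2) Normalize $\mu_V$. Let $\beta=\zeta_*\mu_V$, and let $\beta_x$ be the image under $\zeta$ of the conditional measure on the stable plaque of $x$. The function $\beta(D_n(\zeta x))/\beta_x(D_n(\zeta x))$ has integral at most $1$. By Borel--Cantelli it is eventually at most $n^2$. Since $\zeta$ is bi-Lipschitz on stable plaques, $\beta_x$ has dimension $\delta^s(x)$ at $\zeta(x)$.
\end{proof}

\begin{lem}\label{lem:diffuse}
Let $Y=\{\delta^u>0\}$ and $R(x,r,\eps)=\mu^u_x(W^u_{\eps r}(x))/\mu^u_x(W^u_r(x))$. For every $c>0$,
\[\lim_{\eps\to0}\ \limsup_{N\to\infty}\ \frac1N\sum_{n=1}^N\int_YR(x,c2^{-n},\eps)\,d\mu(x)=0.\]
\end{lem}
\begin{proof}
Let $k=k(x,n)\ge0$ be least with $\|Da^k|_{E^u(x)}\|\ge2^n$. There is a constant $C$ such that $k\le Cn$, each value of $k$ arises from at most $C$ values of $n$, and, by bounded distortion and equivariance,
\[R(x,c2^{-n},\eps)\le R(a^kx,c/C,C^2\eps).\]
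As $\mu|_Y$ is invariant, the average is at most a constant times $\int_YR(x,c/C,C^2\eps)\,d\mu$. This tends to $0$ with $\eps$, because $\mu^u_x(\{x\})=0$ on $Y$.
\end{proof}

\section{Foliation rigidity}\label{sec:fol}

\subsection{Rigidity of one foliation for diffeomorphisms}

\begin{prop}\label{prop:one}
Let $\mu$ be $a$-invariant, singular, non-atomic and fully supported. There is $\sigma\in\{u,s\}$ such that $g(\F^\sigma)\in\{\F^u,\F^s\}$ for every $g\in\Diff^1(\T^2;\mu)$.
\end{prop}

It suffices to find $\sigma$ such that, for every such $g$,
\begin{equation}\label{eq:lines}
Dg(E^\sigma)\subset E^u\cup E^s .
\end{equation}
Indeed, by connectedness $Dg(E^\sigma)$ is then one of the two line fields, and each of them is uniquely integrable since it is constant in charts. We treat positive and zero entropy separately.

\subsubsection{Positive entropy}
The main point is that the inequality in Lemma \ref{lem:proj}(2) becomes strict, for the upper dimension, when $\zeta$ is transverse to both foliations.

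\begin{lem}\label{lem:strict}
Let $\mu$ be $a$-invariant, let $V$ be a chart, and let $\zeta$ be a $C^1$ function on $\overline V$ with $\partial_\xi\zeta$ and $\partial_\eta\zeta$ nowhere zero. Let $\sigma\in\{u,s\}$. For almost every $x\in V$ with $0<\delta^\sigma(x)<1$,
\[\udim(\zeta_*\mu_V,\zeta(x))>\delta^\sigma(x).\]
\end{lem}

\begin{proof}
By symmetry take $\sigma=s$. Suppose the assertion fails on a compact set $X\subset V$ of positive measure. Let $\nu$ be the normalized restriction of $\mu$ to $X$, and let $\nu^s_x,\nu^u_x$ be its conditional measures on plaques. Put $\bar\delta=\int\delta^s\,d\nu<1$.

By Fubini's theorem we may add constants to $\eta$ and $\zeta$ so that $\eta(x)$ and $\zeta(x)$ are normal in base $2$ for $\nu$-almost every $x$. Under $\PP_N$, let $n$ be uniform in $\{1,\dots,N\}$ and let $x$ be independent of $n$ with law $\nu$. Convergence in probability refers to $\PP_N$ as $N\to\infty$.

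\smallskip\noindent\emph{Step 1. For $p\in\{\eta,\zeta\}$, we have $d\big(S_n(p_*\nu^s_x,p(x)),\,S_n(p_*\nu,p(x))\big)\to0$ in probability.}

We have $\udim(p_*\nu,p(x))\le\delta^s(x)$ almost everywhere. This is Lemma \ref{lem:proj}(1) for $p=\eta$, and our assumption for $p=\zeta$. On the other hand, $p_*\nu^s_x$ has dimension $\delta^s(x)$ at $p(x)$. By \eqref{eq:FLR} and Fatou's lemma,
\begin{equation}\label{eq:upper}
\limsup_n\tfrac1nH(p_*\nu,\D_n)\le\bar\delta,
\end{equation}
and the mutual information
\[I_n=H(p_*\nu,\D_n)-\int H(p_*\nu^s_x,\D_n)\,d\nu(x)\ \ge0\]
is $o(n)$.

Fix $j,k\ge1$. Let $\beta_1$ and $\beta_2$ be the measures $p_*\nu^s_x$ and $p_*\nu$ conditioned on $D_{n-j}(p(x))$. By the chain rule, $I_{n+k}-I_{n-j}$ is the $\nu$-average of the relative entropy of $\beta_1$ with respect to $\beta_2$ on the partition $\D_{n+k}$. The average of $I_{n+k}-I_{n-j}$ over $n\le N$ is at most $(j+k)I_{N+k}/N$, which tends to $0$. By Pinsker's inequality,
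\begin{equation}\label{eq:pinsker}
\sum_{D\in\D_{n+k}}|\beta_1(D)-\beta_2(D)|\to0\quad\text{in probability.}
\end{equation}

Now fix $f\in C_c(\R)$ and $\eps>0$. Put $f_n(t)=f(2^n(t-p(x)))$, and define $\chi_n$ likewise. By normality we can choose $j$ so that, for large $N$, both functions are supported in $D_{n-j}(p(x))$ with probability at least $1-\eps$. Outside another event of probability at most $\eps$, we have $\beta_2(D_{n+1}(p(x)))\ge\eps2^{-j-1}$, and hence $\int\chi_n\,d\beta_2\ge\eps2^{-j-2}$.

Choosing $k$ large makes the oscillation of $f_n$ and $\chi_n$ on elements of $\D_{n+k}$ as small as we wish compared with this lower bound. Then \eqref{eq:pinsker} shows that the two ratios $\int f_n\,d\beta_i/\int\chi_n\,d\beta_i$ differ by less than $\eps$ with probability at least $1-3\eps$, for large $N$. This proves Step 1.

\smallskip\noindent\emph{Step 2. Comparison of the two projections.}
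Put $\beta=\zeta_*\nu$ and $c(x)=\partial_\eta\zeta(x)$. On the stable plaque of $x$, $\zeta$ is a uniformly bi-Lipschitz $C^1$ function of $\eta$. Its rescalings at $x$ converge to $t\mapsto c(x)t$ on compact sets, uniformly in $x\in X$. By \eqref{eq:tight}, it follows that
\[d\big(S_n(\zeta_*\nu^s_x,\zeta(x)),\,c(x)\cdot S_n(\eta_*\nu^s_x,\eta(x))\big)\to0\]
in probability. Applying Step 1 to both terms, and using \eqref{eq:tight} again, we get
\begin{equation}\label{eq:compare}
d\big(S_n(\beta,\zeta(x)),\,c(x)\cdot S_n(\eta_*\nu,\eta(x))\big)\to0\quad\text{in probability.}
\end{equation}

\smallskip\noindent\emph{Step 3. Moving along unstable plaques.}
Fix $j\ge1$. Given $(n,x)$, choose $x'$ according to $\nu^u_x$ conditioned on $\{\xi\in D_{n+j}(\xi(x))\}$. Then $(n,x')$ has the same law as $(n,x)$. Moreover $\eta(x')=\eta(x)$, and $c(x')-c(x)\to0$ in probability. Set
\[\omega=S_n(\beta,\zeta(x)),\qquad\omega'=S_n(\beta,\zeta(x')),\qquad t=2^n(\zeta(x')-\zeta(x)).\]
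Applying \eqref{eq:compare} at $x$ and at $x'$ gives $d(\omega,\omega')\to0$ in probability. By definition $\omega'$ is the translate of $\omega$ by $-t$, and $|t|\le C2^{-j}$ with $C$ independent of $j$. We claim that
\begin{equation}\label{eq:nonzero}
\lim_{\eps\to0}\limsup_N\PP_N(|t|<\eps)=0.
\end{equation}

Since $\partial_\xi\zeta$ is bounded away from zero, it suffices to bound the probability that $|\xi(x')-\xi(x)|\le\eps r$, where $r=2^{-n-j}$. Write $\alpha=\xi_*\nu^u_x$ and $y=\xi(x)$. Given $(n,x)$, this probability is at most
\[\frac{\alpha(B(y,\eps r))}{\alpha(B(y,r))}\cdot\frac{\alpha(B(y,r))}{\alpha(D_{n+j}(y))}.\]
The second factor has expectation at most $4$, by \eqref{eq:doub}. By the density theorem for $X$ with respect to $\mu^u_x$, the first factor is at most $2R(x,br,\eps/b^2)$ for almost every $x$ and all large $n$. Here $b>0$ is a constant comparing $\xi$ with arc length. Since $X\subset\{\delta^u>0\}$, Lemma \ref{lem:diffuse} and Markov's inequality give \eqref{eq:nonzero}.

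\smallskip\noindent\emph{Step 4. Conclusion.}
Let $\Pi$ be any weak limit of the laws of $\omega$ under $\PP_N$. For each $j$, pass to a further subsequence along which the laws of $(\omega,\omega',t)$ converge. The relation of being translates by $-t$ is closed in $\M\times\M\times\R$. So Step 3 shows that $\Pi$-almost every $\omega$ is proportional to its translate by some $t$ with $0<|t|\le C2^{-j}$.

The translations with this property form a closed subgroup of $\R$. As $j$ is arbitrary, this subgroup is $\R$, and so $\omega=e^{\gamma t}dt$ for some $\gamma\in\R$. At such a measure, the nonnegative function
\[F(\omega)=\log_2\frac{\omega[-2,2]}{\omega[-1,1]}\]
is continuous and equals $\log_2(2\cosh\gamma)\ge1$. Hence $\liminf_N\int F\,d\PP_N\ge1$. But the sum over $n$ telescopes:
\[\int F\,d\PP_N=\frac1N\int\log_2\frac{\beta(B(y,1))}{\beta(B(y,2^{-N}))}\,d\beta(y)\le\frac1NH(\beta,\D_N).\]
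This contradicts \eqref{eq:upper}, since $\bar\delta<1$.
\end{proof}

\subsubsection{Zero entropy}

\begin{lem}\label{lem:zero}
Let $\mu$ be $a$-invariant, non-atomic and fully supported, with $h_\mu(a)=0$. Then there is $\sigma$ such that \eqref{eq:lines} holds for every $g\in\Diff^1(\T^2;\mu)$.
\end{lem}
\begin{proof}
Let $E(r)=-\int\log\mu(B(x,r))\,d\mu(x)$. If $\mathcal P$ is a finite partition of small diameter, the atoms of $\bigvee_{|i|\le n}a^i\mathcal P$ have exponentially small diameter. Since the entropy vanishes, $E(r)=o(|\log r|)$. So for each $k\ge2$ there is $r_k<k^{-2}$ with
\[E(r_k/k)-E(kr_k)<1/k.\]

Let $\pi_k$ be the law of the pair $(x,y)$, where $x$ has law $\mu$ and $y$ has law $\mu$ conditioned on $B(x,r_k)$. If $g\in\Diff^1(\T^2;\mu)$, then $(g\times g)_*\pi_k$ has the same description, with $g(B(g^{-1}x,r_k))$ in place of the ball. For large $k$ both sets lie between $B(x,r_k/k)$ and $B(x,kr_k)$. The total variation distance between $\pi_k$ and $(g\times g)_*\pi_k$ is therefore at most
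\[\int\Big(1-\frac{\mu(B(x,r_k/k))}{\mu(B(x,kr_k))}\Big)d\mu(x)\le E(r_k/k)-E(kr_k)<\frac1k.\]

As $\mu$ has no atoms, $\pi_k$ gives no mass to the diagonal. Push it to the projective tangent bundle by $(x,y)\mapsto(x,\R(y-x))$, and let $\hat\mu$ be a weak limit of the resulting measures. Since each $g$ is uniformly differentiable, $\hat\mu$ is invariant under $Dg$ for every $g\in\Diff^1(\T^2;\mu)$. It projects to $\mu$.

By Poincar\'e recurrence for $Da$, the measure $\hat\mu$ is carried by the graphs of $E^u$ and $E^s$. By \eqref{eq:supp}, its support contains the whole graph of one of them, say $E^\sigma$. The invariance of this support gives \eqref{eq:lines}.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:one}}
Put $\delta=\min(\delta^u,\delta^s)$. Let $\sigma(x)=u$ if $\delta^s(x)\le\delta^u(x)$, and $\sigma(x)=s$ otherwise. Fix $g\in\Diff^1(\T^2;\mu)$ and $\sigma\in\{u,s\}$. Consider charts $V,V'$ with $\overline V\subset g(V')$. Let $\zeta$ be the composition of $g^{-1}$ with the coordinate of $V'$ that is constant on plaques of $\F^\sigma$. Then $\ker D\zeta=Dg(E^\sigma)$, and Lemma \ref{lem:proj}(1) gives
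\begin{equation}\label{eq:key}
\udim(\zeta_*\mu_V,\zeta(gx))\le\delta(x)\quad\text{for almost every $x\in g^{-1}V$ with $\sigma(x)=\sigma$.}
\end{equation}

Near any point, one of the partial derivatives of $\zeta$ does not vanish. Using countably many small charts, Lemma \ref{lem:proj}(2) and \eqref{eq:key} give $\delta\circ g\le\delta$ almost everywhere. Since $g$ preserves $\mu$, we have $\delta\circ g=\delta$.

Now consider the points $x$ such that $\delta(x)>0$ and $Dg(E^{\sigma(x)}(x))$ is transverse to both $E^u$ and $E^s$. For almost every such $x$, Lemma \ref{lem:strict} and \eqref{eq:key} force $\delta^u(gx)=\delta^s(gx)=1$. The ergodic component of $gx$ is then $\mu^+=\mu^-$, which is absolutely continuous. As $\mu$ is singular, these points form a null set.

By \eqref{eq:supp}, the restriction of $\mu$ to one of the invariant sets
\[\{\delta>0,\ \sigma(\cdot)=u\},\qquad\{\delta>0,\ \sigma(\cdot)=s\},\qquad\{\delta=0\}\]
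has full support. In the first two cases \eqref{eq:lines} holds on a dense set, hence everywhere. In the third case the restriction has zero entropy and is preserved by every $g\in\Diff^1(\T^2;\mu)$, so Lemma \ref{lem:zero} applies. \qed

\subsection{Rigidity of one foliation for H\"older homeomorphisms}

\begin{prop}\label{prop:holder}
Let $\mu$ be an equilibrium state with $\lambda^u_\mu+\lambda^s_\mu\neq0$. There are $\sigma\in\{u,s\}$ and $\vartheta<1$ such that, for every $\vartheta$-H\"older homeomorphism $g$ preserving $\mu$, the map $g^{-1}$ sends each leaf of $\F^\sigma$ into a leaf of $\F^\sigma$.
\end{prop}

\subsubsection{Product structure and critical exponents}
Write $P$ for the pressure, and $\asymp$ for equality up to bounded positive factors. We recall the product structure of equilibrium states \cite{Hay,Lep}; see also \cite[Section 3.2]{Bro}. For each H\"older $\psi$ with $P(\psi)=0$ there are fully supported Radon measures $m^u_\psi$ on unstable leaves and $m^s_\psi$ on stable leaves, with the following properties. If $I\ni x$ is an unstable arc of length $|I|\le1$, and $n\ge0$ is least with $|a^nI|\ge1$, then
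\begin{equation}\label{eq:gibbs}
m^u_\psi(I)\asymp\exp\sum_{i=0}^{n-1}\psi(a^ix),\qquad|I|\asymp\exp\Big(-\sum_{i=0}^{n-1}\ell^u(a^ix)\Big).
\end{equation}
The same holds for stable arcs, with $a^{-1}$ and $\ell^s$. In a chart, the equilibrium state of $\psi$ has a density bounded above and below with respect to the product of the measures on the two plaques through any given point.

Let $\mu$ be the equilibrium state of $\phi$, normalized by $P(\phi)=0$. For $q\ge1$ define $\tau^\sigma(q)$ and $D^\sigma$ by
\[P(q\phi+\tau^\sigma(q)\ell^\sigma)=0,\qquad D^\sigma=\max_\nu\frac{-\int\phi\,d\nu}{\int\ell^\sigma\,d\nu},\]
where $\nu$ ranges over invariant measures. Since $\int\phi\,d\nu\le-h_\nu(a)$ and $h_\mu(a)>0$, we have $\tau^\sigma\ge0$ and $D^\sigma>0$. Clearly $\tau^\sigma(1)=0$. The pressure is smooth, with derivative given by the equilibrium state \cite{Rue2}, so
\[(\tau^\sigma)'(1)=h_\mu(a)/|\lambda^\sigma_\mu|.\]
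We need three consequences of \eqref{eq:gibbs}. Let $\eps>0$.
\begin{enumerate}
\item[(a)] If a fixed compact arc in a leaf of $\F^\sigma$ is cut into arcs $I_i$ of length $\asymp r$, then $\sum_im^\sigma_\phi(I_i)^q\asymp r^{\tau^\sigma(q)}$.
\item[(b)] Every unstable arc of length at most $1$ satisfies $m^u_\phi(I)\ge c|I|^{D^u+\eps}$, where $c>0$ does not depend on $I$.
\item[(c)] There is a periodic point $p$ such that, for each $x\in W^u(p)$, short stable arcs $I\ni x$ satisfy $m^s_\phi(I)\le C_x|I|^{D^s-\eps}$.
\end{enumerate}
For (a), take $\psi=q\phi+\tau^\sigma(q)\ell^\sigma$ and sum the estimates $m^\sigma_\psi(I_i)\asymp m^\sigma_\phi(I_i)^q|I_i|^{-\tau^\sigma(q)}$. For (b), the function $\phi+(D^u+\eps)\ell^u$ has positive integral for every invariant measure, so its Birkhoff sums are bounded below. For (c), choose a periodic orbit on which $\phi+(D^s-\eps)\ell^s$ has negative average. Its backward Birkhoff sums at $x\in W^u(p)$ are then bounded above.

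\subsubsection{Proof of Proposition \ref{prop:holder}}
Define the positive numbers
\[\kappa^u(q)=\tau^u(q)+qD^s,\qquad\kappa^s(q)=\tau^s(q)+qD^u.\]
Suppose they agree for all $q\ge1$. Taking $q=1$ gives $D^u=D^s$, and differentiating at $q=1$ then gives $|\lambda^u_\mu|=|\lambda^s_\mu|$, contrary to hypothesis. So, replacing $a$ by $a^{-1}$ if needed, we can fix $q\ge1$ with $\kappa^u>\kappa^s$. Choose $\vartheta<1$ and $\eps>0$ such that
\begin{equation}\label{eq:gap}
\vartheta(\kappa^u-q\eps)>\kappa^s+q\eps,
\end{equation}
and take $p$ as in (c).

Let $g$ be a $\vartheta$-H\"older homeomorphism preserving $\mu$. Let $V,V'$ be charts with $g^{-1}V\subset V'$, and let $(\xi',\eta')$ be the coordinates of $V'$. Let $\gamma\subset V\cap W^u(p)$ be a compact unstable arc. We claim that $\eta'$ is constant on $g^{-1}\gamma$.

If not, $\eta'(g^{-1}\gamma)$ contains a nondegenerate interval. Cut it into intervals $J_j$ of equal small length $\rho$. Choose $y_j\in g^{-1}\gamma$ with $\eta'(y_j)$ the midpoint of $J_j$, and let $Q_j$ be the open coordinate square of side $\rho$ centered at $y_j$. These squares are disjoint. By the product structure, (a) and (b),
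\begin{equation}\label{eq:low}
\sum_j\mu(Q_j)^q\ge c\rho^{q(D^u+\eps)+\tau^s(q)}=c\rho^{\kappa^s+q\eps}.
\end{equation}

The sets $g(Q_j)$ are disjoint, meet $\gamma$, and have coordinate diameter at most $r=C\rho^\vartheta$. Cut a fixed interval, slightly larger than $\xi(\gamma)$, into consecutive intervals $I_i$ with lengths in $[r,2r]$. Each $g(Q_j)$ lies in one of the rectangles
\[R_i=(I_{i-1}\cup I_i\cup I_{i+1})\times[\eta(\gamma)-r,\eta(\gamma)+r].\]
Since $q\ge1$, the function $t\mapsto t^q$ is superadditive. Hence, by (a) and (c),
\begin{equation}\label{eq:up}
\sum_j\mu(g(Q_j))^q\le\sum_i\mu(R_i)^q\le Cr^{\tau^u(q)+q(D^s-\eps)}\le C'\rho^{\vartheta(\kappa^u-q\eps)}.
\end{equation}
The left sides of \eqref{eq:low} and \eqref{eq:up} are equal. Letting $\rho\to0$ contradicts \eqref{eq:gap}, which proves the claim.

The plaques of $W^u(p)$ are dense in $V$. By continuity $\eta'\circ g^{-1}$ is constant on every unstable plaque of $V$, and the proposition follows. \qed

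\section{From one foliation to affine maps}\label{sec:aff}

\begin{prop}\label{prop:aff}
Let $\mu$ be $a$-invariant with full support, and let $\sigma\in\{u,s\}$. If a $\mu$-preserving homeomorphism $g$ sends each leaf of $\F^\sigma$ into a leaf of $\F^\sigma$, then $g\in\Aff(a)$, and its linear part commutes with $A$.
\end{prop}

The statement is topological, so in this section we assume $a=L_A$ and $\sigma=u$. Passing to $A^2$, we assume $Ae_u=\Lambda e_u$ and $Ae_s=\Lambda^{-1}e_s$ with $\Lambda>1$. Points of $\R^2$ are written $\xi e_u+\eta e_s$, and $\tilde\mu$ is the periodic lift of $\mu$.

\begin{lem}\label{lem:leaf}
Suppose a $\mu$-preserving homeomorphism $g$ has a lift $\tilde g(x)=x+f(x)e_u$ with $f$ periodic. Then $f$ is constant.
\end{lem}
\begin{proof}
The map $\tilde g$ is increasing on each line parallel to $e_u$. Suppose $f$ takes both signs. Then it has zeros on every unstable half-line, so every orbit converges to a fixed point. By Poincar\'e recurrence and full support, $g$ is the identity, a contradiction. Replacing $g$ by its inverse if needed, we may therefore assume that $f\ge0$ and that $U=\{f>0\}\subset\T^2$ is nonempty.

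For $\xi_0\in\R$ and a bounded Borel set $J\subset\R$, put
\[S(\xi_0,J)=\{(\xi,\eta)\mid\eta\in J,\ \xi_0\le\xi<\xi_0+f(\xi_0,\eta)\}.\]
If $R=[\xi_0,\xi_1)\times J$, then
\begin{equation}\label{eq:flux}
1_R-1_{\tilde gR}=1_{S(\xi_0,J)}-1_{S(\xi_1,J)}.
\end{equation}
Thus the Radon measure $J\mapsto\tilde\mu(S(\xi_0,J))$ does not depend on $\xi_0$. It is consequently invariant under the $\eta$-components of $\Z^2$, which are dense in $\R$. So $\tilde\mu(S(\xi_0,J))=c|J|$ for a constant $c$.

Let $K\subset U$ be compact. There is $\eps>0$ such that any rectangle centered in $K$, with $\xi$-side $\eps$ and $\eta$-side $w\le\eps$, lies in a set $S(\xi_0,J)$ with $|J|=w$. Its measure is at most $cw$. If $L_A^nx\in K$, the square of side $\eps\Lambda^{-n}$ centered at $x$ is mapped by $A^n$ to such a rectangle, with $w=\eps\Lambda^{-2n}$. The square therefore has measure at most $c\eps\Lambda^{-2n}$.

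By recurrence, the lower density of $\mu$ with respect to area is finite at $\mu$-almost every point of $K$. Hence $\mu|_U$ is absolutely continuous. The absolutely continuous part of $\mu$ is $L_A$-invariant, so it is a multiple of area, and the multiple is positive because $\mu(U)>0$. As $g$ is the identity outside $U$, it preserves area.

Integrating \eqref{eq:flux} against area shows that $\int_Jf(\xi,\eta)\,d\eta$ is independent of $\xi$. So $f$ is constant on unstable lines, and hence constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aff}]
A lift of $g$ sends each unstable line into an unstable line. The image is both open and closed in that line, so the lift permutes these lines. It is at bounded distance from the linear part $B$ of $g$. Thus $B$ preserves $\R e_u$ and commutes with $A$.

Suppose first that $B=I$. The $e_s$-component of the displacement is periodic and constant on unstable lines. So a lift has the form $x\mapsto x+f(x)e_u+ce_s$, with $f$ periodic and $c$ constant. The $\mu$-preserving map $L_A^{-n}gL_A^n$ lifts to
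\[x\mapsto x+\Lambda^{-n}f(A^nx)e_u+A^{-n}(ce_s).\]
Hence every accumulation point of $L_A^{-n}(ce_s)$, as $n\to+\infty$, lies in $H(\mu)$. By Claim \ref{clm:asym} there is $w\in H(\mu)$ with $ce_s\in w+Z^u$ in $\T^2$. Lemma \ref{lem:leaf} applies to $T(-w)g$, so $g$ is a translation.

For general $B$, the first case shows that $gL_Ag^{-1}L_A^{-1}$ is a translation. Claim \ref{clm:conj} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $G=\Diff^1(\T^2;\mu)$. This group preserves the singular continuous part of $\mu$. Proposition \ref{prop:one}, applied to that part, shows that $G$ either preserves one of the foliations or permutes the two. Elements preserving a foliation lie in $\Aff(a)$ by Proposition \ref{prop:aff}. If $g$ exchanges the foliations, then $gag^{-1}$ preserves them, and $g\in\Aff(a)$ by Claim \ref{clm:conj}. So $G\subset\Aff(a)$.

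Let $Q=\{v\mid t_v\in G\}$. Since $\langle A\rangle$ has finite index in $N(A)$, the group $t_Q\rtimes\langle a\rangle$ has finite index in $G$. If $\mu\neq\mme$, then $Q\subset H(\mu)$ is finite, which gives (1). From now on let $\mu=\mme$, which is singular by hypothesis. Then $v\in Q$ exactly when $t_v$ is a $C^1$ diffeomorphism.

\begin{claim}\label{clm:Q}
$Q\subset(H(\mu^+)+Z^s)\cap(H(\mu^-)+Z^u)$.
\end{claim}
\begin{proof}
Let $v\in Q$, and let $m$ be area. Both $a^n_*m$ and $a^n_*(t_v)_*m$ converge to $\mu^+$ as $n\to+\infty$. Since $a^nt_v=t_{L_A^nv}a^n$, every accumulation point $w$ of $L_A^nv$ satisfies $(t_w)_*\mu^+=\mu^+$. Apply Claim \ref{clm:asym}, and repeat the argument with $a^{-1}$.
\end{proof}

In charts, $t_v$ has the form $(f_1(\xi),f_2(\eta))$. If $v\in Z^s$, then $f_1$ is a holonomy map of $\F^s$. If $v\in Z^u$, then $f_2$ is a holonomy map of $\F^u$. These holonomies are as regular as the foliations, so $\Delta\subset Q$. If $\mu\notin\{\mu^+,\mu^-\}$, both groups $H(\mu^\pm)$ are finite, and $\Delta$ has finite index in $Q$ by Claim \ref{clm:Q}. This gives (2).

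Suppose $\mu=\mu^+$. By Claim \ref{clm:smooth}, the first coordinate function of $h$ is a $C^1$ diffeomorphism. So $f_1$ is a $C^1$ diffeomorphism for every $v$, and $Z^u\subset Q$. Since $\mu$ is singular, $\mu^-\neq\mu^+$, and $H(\mu^-)$ is finite. By Claim \ref{clm:Q}, $Z^u$ has finite index in $Q$. The case $\mu=\mu^-$ is symmetric. This gives (3).

Finally, suppose $\mu$ is non-atomic and its singular part does not have full support. On some closed disc, $\mu$ either vanishes or has a positive H\"older density. In the latter case, the theorem of Dacorogna and Moser \cite{DM} gives a $C^1$ diffeomorphism of the disc carrying $\mu$ to a multiple of area. In either case $G$ contains the stated group. \qed

\begin{proof}[Proof of Corollary \ref{cor:ent}]
If $\mu\ne\mme$, then $g^k=a^l$ for some $k\ge1$ and $l\in\Z$. So $B^k=A^l$ and $kh_\mu(g)=|l|h_\mu(a)$. If $\mu=\mme$, use that an affine map with linear part $B$ has Haar entropy $\log\rho(B)$. Discreteness holds because $\langle A\rangle$ has finite index in $N(A)$.
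\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}

We use the following case of a theorem of Katznelson and Ornstein \cite{KO}. If an orientation-preserving circle diffeomorphism has Lipschitz derivative and irrational rotation number of bounded type, then its invariant measure is absolutely continuous.

\begin{lem}\label{lem:C2}
Suppose that $a$ is $C^2$, and that $t_v$ is $C^2$ for some nonzero $v\in Z^u$. Then $\mme=\mu^-$.
\end{lem}
\begin{proof}
Passing to $a^2$, let $\Lambda>1$ and $\Lambda^{-1}$ be the eigenvalues of $A$. Scale $e_u$ so that $v$ is its image in $\T^2$, and let $\varphi_t$ be the flow $h^{-1}T(te_u)h$. Each $\varphi_t$ maps stable leaves to stable leaves by unstable holonomy. Its derivative $J_{\varphi_t}(x)$ along stable leaves is therefore continuous in $(t,x)$. In particular the maps $\varphi_t$, $0\le t\le1$, are uniformly Lipschitz for the distance $d^s$ along stable leaves.

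For $x,y$ on one stable leaf, put
\[\Omega(x,y)=\sum_{n\ge0}\big(\log J_a(a^ny)-\log J_a(a^nx)\big).\]
As $a$ is $C^2$, we have $|\Omega|\le Cd^s$. For $g$ in the group generated by $a$ and the flow, put
\[N_g(x,y)=\log J_g(y)-\log J_g(x)+\Omega(gx,gy)-\Omega(x,y).\]
Then $N_a=0$, $N_{gg'}(x,y)=N_g(g'x,g'y)+N_{g'}(x,y)$, and $|N_{\varphi_1}|\le Cd^s$. Since $\varphi_{\Lambda^{-n}}=a^{-n}\varphi_1a^n$, there is $\kappa<1$ with
\[|N_{\varphi_{\Lambda^{-n}}}(x,y)|=|N_{\varphi_1}(a^nx,a^ny)|\le C\kappa^nd^s(x,y).\]

Finite sums $t=\sum_{n\ge1}k_n\Lambda^{-n}$, with integers $0\le k_n\le\Lambda$, are dense in $[0,1]$. For such $t\in[0,1]$, the cocycle identity gives $|N_{\varphi_t}|\le C'd^s$ with $C'$ independent of $t$. By continuity this holds for all $t\in[0,1]$. Thus every $\varphi_t$ has Lipschitz derivative along stable leaves.

Choose a nonzero $w\in\Delta$. The maps $t_w$ and $t_{L_Aw}$ belong to the flow and preserve each stable leaf. In the parameter given by $h$, they act on the leaf as translations whose ratio is $\Lambda^{-1}$. So $t_{L_Aw}$ induces a $C^{1+\mathrm{Lip}}$ diffeomorphism of the circle $W^s(x)/\langle t_w\rangle$, with rotation number $\pm\Lambda^{-1}$. This number is a quadratic irrational, hence of bounded type.

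By \cite{KO}, the pullback under $h$ of length on each stable line is absolutely continuous. These pullbacks are the stable leafwise measures of $\mme$. Hence $\mme=\mu^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A} we may assume $\mu=\mme$, and it suffices to show that the group $Q_2=\{v\mid t_v\in\Diff^2(\T^2;\mu)\}$ is finite. If it is infinite, it meets nontrivially the finite index subgroup $\Delta$, $Z^u$ or $Z^s$ of $Q$ found in Section \ref{sec:A}.

In the first case Lemma \ref{lem:C2} gives $\mu=\mu^-$, which is excluded in case (2). In the second it gives $\mu^-=\mu=\mu^+$, so that $\mu$ is absolutely continuous, a contradiction. The third case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Gamma$ be the group of $\mu$-preserving elements of $\Aff(a)$ that preserve each foliation. By Propositions \ref{prop:holder} and \ref{prop:aff}, there is $\vartheta<1$ such that every $\vartheta$-H\"older homeomorphism preserving $\mu$ lies in $\Gamma$. This is the first assertion.

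Suppose $\mu\neq\mme$. Then $H(\mu)$ is finite, so $\langle a\rangle$ has finite index in $\Gamma$. Some $\langle a^k\rangle$, $k\ge1$, is therefore normal in $\Gamma$. It is central, because linear parts of elements of $\Gamma$ commute with $A$.

We claim that if $g\in\Gamma$ is H\"older with every exponent less than $1$, then $g$ is a $C^1$ diffeomorphism. Let $p$ be a periodic point and $y\in W^u(p)$, $y\ne p$. The distance between $a^{-kn}y$ and $a^{-kn}p$ decays with the exponent $\lambda^u(p)$, and the distance between their $g$-images decays with the exponent $\lambda^u(gp)$. The H\"older bounds give $\lambda^u(gp)\ge\lambda^u(p)$. Since $g$ permutes the finite set of fixed points of each $a^{kn}$, equality holds.

By density of periodic measures, $g_*$ preserves the mean unstable exponent of every $a^k$-invariant measure. It also preserves entropy, so $g_*\mu^+=\mu^+$. In the same way $g_*\mu^-=\mu^-$. Claim \ref{clm:smooth}, applied to $a$ and to $a^{-1}$, proves the claim.

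Finally, H\"older exponents and the property of being a $C^1$ diffeomorphism are constant on cosets of $\langle a\rangle$, and $\Gamma$ has finitely many such cosets. We can therefore increase $\vartheta<1$ so that every $\vartheta$-H\"older element of $\Gamma$ is a $C^1$ diffeomorphism. The $\vartheta$-H\"older homeomorphisms preserving $\mu$ are then exactly the elements of $\Diff^1(\T^2;\mu)\subset\Gamma$.
\end{proof}

\end{document}
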